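\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rw}{R_n^{\max}}
\newcommand{\Ra}{R_n^{\mathrm{av}}}
\title{Minimax Binary Counting under Pure Shuffle Privacy:\\
The Communication Threshold Is $\sqrt{\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the communication needed to count ones among $n$ users in the
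shuffle model under pure $\eps$-differential privacy. At fixed $\eps$, the
best previous protocols use order $\log n$ bits per user, and the best
previous lower bound is of order $\sqrt{\log n}$. We close this gap. With
$b$ bits per user, the minimax squared error is $1+ne^{-\Theta(b^2)}$, up to
a factor $O(\log n)$. It converges to the exact central-model value when
$b/\sqrt{\log n}\to\infty$, and it is $n^{1-o(1)}$ when
$b/\sqrt{\log n}\to0$. The upper bound holds for worst-case communication.
The lower bound holds for expected communication and arbitrary alphabets.
For alphabets of moderate size, the optimal number of messages is
$\Theta(\sqrt{\log n\,\log(2/\eps)})$. If all messages must have the same
length, the optimal number of bits at fixed $\eps$ is
$\Theta(\sqrt{\log n}\,\log\log\log\log n)$. The construction also sums real
numbers with Laplace-level error using $O(\log(n/\eps))$ messages per user,
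improving on $O(\eps^{-1}\log^3n)$.
\end{abstract}

\section{Introduction}

In the shuffle model~\cite{CSU19,EFM19}, users randomize their own data and
an analyst receives the messages without learning who sent them. The basic
task is to count the users who hold a one. For one message per user and
fixed $(\eps,\delta)$ with $\delta>0$, Shvets~\cite{Shv26} characterized the
limiting minimax squared error. It grows like $\log(1/\delta)$ as
$\delta\downarrow0$. At $\delta=0$, a single message is no better than local
privacy~\cite{BC20}, and the squared error has order
$n$~\cite{BNO08,CSS12}. A trusted curator achieves constant error.

Several messages per user restore constant error at $\delta=0$. Ghazi et
al.~\cite{GGK20} proved that $O(\log n)$ bits per user suffice and that
$\Omega(\sqrt{\log n})$ are necessary. To our knowledge, neither order in
$n$ has been improved since. We show that the threshold is
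$\sqrt{\log n}$, and that above it the shuffler matches the curator even in
the leading constant.

\subsection{Model and operational objective}

Let $\cY$ be a countable alphabet. A channel $W$ is a pair of laws
$W_0,W_1$ on finite multisets of symbols, written as count vectors. It may
depend on $n$ and $\eps$. User $i$ holds $x_i\in\{0,1\}$ and independently
sends $Z_i\sim W_{x_i}$. The analyst sees the histogram $N=\sum_iZ_i$. When
$k$ inputs are one, its law is $T_{n,k}=W_1^{*k}*W_0^{*(n-k)}$. The channel
is \emph{$\eps$-private} if, pointwise,
\[
 e^{-\eps}T_{n,k}\le T_{n,k+1}\le e^\eps T_{n,k},\qquad 0\le k<n .
\]
As in~\cite{Shv26}, the risk is the minimax error over all real-valued
estimators,
\[
 R_n(W)=\inf_{\widehat k}\max_{0\le k\le n}
        \E_{T_{n,k}}(\widehat k(N)-k)^2 .
\]
The central-model benchmark is the variance of discrete Laplace
noise~\cite{GRS12},
\[
 V(\eps)=\frac{2e^{-\eps}}{(1-e^{-\eps})^2}\le\frac2{\eps^2}.
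\]

Write $m(W)$ for the largest number of messages a user can send. Write
$\bar m(W)$ for the expected number, maximized over the input. When the
symbols are nonempty binary strings, define $b(W)$ and $\bar b(W)$ in the
same way from the total length of a user's messages. Let $\Rw(\eps,b)$ be
the infimum of $R_n(W)$ over $\eps$-private channels with $b(W)\le b$. Let
$\Ra(\eps,b)$ be the infimum under the weaker constraint $\bar b(W)\le b$.
Logarithms are natural unless a base is shown.

\subsection{Main results}

\begin{theorem}[Communication and minimax risk]
\label{thm:main}
For every $\eps>0$ there are $c,C>0$ such that, for all $n\ge2$ and
$b\ge1$,
\[
 c\Bigl(1+\frac{n}{\log n}\,e^{-Cb^2}\Bigr)\le\Ra(\eps,b)\le\Rw(\eps,b)
 \le C\bigl(1+ne^{-cb^2}\bigr).
\]
If $b/\sqrt{\log n}\to\infty$, both risks converge to $V(\eps)$. If
$b/\sqrt{\log n}\to0$, both are $n^{1-o(1)}$.
\end{theorem}

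For the number of messages, we also obtain the dependence on $\eps$.

\begin{theorem}[Number of messages]
\label{thm:messages}
Let $n\ge2$ and $1/n\le\eps\le1$.
\begin{enumerate}
\item There is an $\eps$-private channel with $R_n(W)\le2V(\eps)$,
$|\cY|=O(\log n)$, and $m(W)=O(\sqrt{\log n\,\log(2/\eps)})$. The implied
constants are absolute.
\item Fix $\kappa>0$. For large $n$, every $\eps$-private channel with
$(R_n(W)+1)|\cY|\le n^{1-\kappa}$ has
$\bar m(W)\ge c_\kappa\sqrt{\log n\,\log(2/\eps)}$.
\end{enumerate}
\end{theorem}

Ghazi et al.~\cite{GGK20} charge every message $\log_2|\cY|$ bits. That
convention has a slightly different answer.

\begin{theorem}[Messages of equal length]
\label{thm:fixed}
Fix $\eps>0$ and $0<\kappa<1$, and let $2V(\eps)\le R\le n^{1-\kappa}$.
Among $\eps$-private channels with $|\cY|\ge2$ and $R_n(W)\le R$, the
minimum of $m(W)\lceil\log_2|\cY|\rceil$ is
\[
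 \Theta_{\eps,\kappa}\bigl(\sqrt{\log n}\,\log\log\log\log n\bigr).
\]
\end{theorem}

Theorem~\ref{thm:main} combines Corollaries~\ref{cor:upper}
and~\ref{cor:bits} with Proposition~\ref{prop:central}.
Theorem~\ref{thm:messages} combines Corollaries~\ref{cor:upper}
and~\ref{cor:messages}. Theorem~\ref{thm:fixed} is proved in
Section~\ref{sec:small}. Corollary~\ref{cor:real} treats real summation.

The upper bounds come from a problem about two users. We encode integers as
count vectors so that moving one unit between two users barely changes the
law of their combined messages. Discrete Gaussian digits achieve additive
error $e^{-L}$ with $O(\sqrt L)$ messages. High-order digits move very
little under a unit change, so their Gaussians can be very narrow. Their
costs then form a convergent series. A size-biasing identity turns the
two-user property into pure privacy for $n$ users.

For the lower bounds, accuracy yields a character of the message counts
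that reads off a user's input. Pure privacy then forces a Laplace transform
to be small on the real axis and large at height $2\pi$. The maximum
principle converts this into curvature, and curvature requires many
messages.

\subsection{Related work}

The protocol of Ghazi et al.~\cite{GGK20} uses $O(\eps^{-1}\log n)$ one-bit
messages and has expected absolute error
$O(\eps^{-3/2}\sqrt{\log(1/\eps)})$. Cheu and Yan~\cite{CY21} reached error
$O(1/\eps)$ with polynomial communication. Ghazi, Kumar, and
Manurangsi~\cite{GKM24} reached squared error $(1+\rho)V(\eps)$ for any
fixed $\rho>0$ with $O(\eps^{-1}\log n)$ expected messages. For real
summation they use $O(\eps^{-1}\log^3n)$ expected messages. They ask whether
optimal counting error is possible with at most $O(\eps^{-1}\log n)$
messages in the worst case. They also ask whether a lower bound holds for
expected communication. Theorems~\ref{thm:main} and~\ref{thm:messages} give
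positive answers to both questions. Under approximate privacy, $1+o(1)$
expected messages already give nearly central error~\cite{GKMP20,GKMPS21}.

Lemma~\ref{lem:mgf} is due to~\cite{GGK20}. That paper also uses truncated
discrete Gaussians to show that its own lower-bound method stops at
$\sqrt{\log n}$. Those Gaussians satisfy a necessary condition for privacy
but are not shown to yield a counting protocol. Our lower bounds use
accuracy through a character rather than through total variation. This is
what reaches expected cost and the extra factor in
Theorem~\ref{thm:fixed}.

Several ingredients of the construction are established. Additive sharing
over an anonymous channel goes back to Ishai et al.~\cite{IKOS06}. Cheu and
Yan~\cite{CY21} compare two users with equal sums and repair the tails with
a rare mixture component. Mixing with a uniform law to obtain pure privacy
is standard~\cite{BV17}. Splitting discrete Laplace noise into negative
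binomial shares appears in~\cite{BBGN20,GKMP20}. Integer-weighted messages
with a change of basis appear in~\cite{GKMPS21}, and sums of discrete
Gaussians are studied in~\cite{KLS21}. The random weights in
Lemma~\ref{lem:modular} are the usual small-bias construction~\cite{AR94}.
The new parts are the encoder of Section~\ref{sec:encoder}, the
bounded-noise privacy argument of Section~\ref{sec:channel}, and the lower
bounds.

\paragraph{Organization.}
Section~\ref{sec:tools} collects the tools.
Sections~\ref{sec:encoder}--\ref{sec:channel} build the channel.
Section~\ref{sec:lower} proves the general lower bound, and
Section~\ref{sec:small} strengthens it for small alphabets.
Appendix~\ref{app:central} verifies the central benchmark. No proof depends
on a result from the cited papers.

\section{Privacy inequalities and elementary tools}
\label{sec:tools}

\subsection{Comparison of laws}

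Inequalities between measures are pointwise, and convolution with a common
measure preserves them. For probability laws, write
$P\preceq_{\eta,\beta}Q$ if $P(A)\le e^\eta Q(A)+\beta$ for every event $A$.
Applying a common map preserves this relation. If also
$P'\le e^{\eta'}Q'$, integration over the second coordinate gives
\begin{equation}
 P\otimes P'\preceq_{\eta+\eta',\beta}Q\otimes Q'.
 \label{eq:product}
\end{equation}

\begin{lemma}[Generating functions~\cite{GGK20}]
\label{lem:mgf}
For $\xi\in[0,1]^\cY$ put $f_x(\xi)=\E_{Z\sim W_x}\prod_y\xi_y^{Z(y)}$, with
$0^0=1$. If $W$ is $\eps$-private, then
$e^{-\eps}f_0(\xi)\le f_1(\xi)\le e^\eps f_0(\xi)$.
\end{lemma}

\begin{proof}
Integrate $\prod_y\xi_y^{N(y)}$ against
$e^{-n\eps}T_{n,0}\le T_{n,n}\le e^{n\eps}T_{n,0}$ and take $n$th roots.
\end{proof}

\subsection{Gaussian rounding}

For $v\ge1$ and real $c$, define a law on $\Z$ by
\[
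 \cG_{v,c}(u)=\frac{e^{-v(u-c)^2}}{\vartheta_v(c)},\qquad
 \vartheta_v(c)=\sum_{u\in\Z}e^{-v(u-c)^2}.
\]

\begin{lemma}[Exchange and tails]
\label{lem:gauss}
For real $c,c'$ and $t\ge0$,
\[
 \cG_{v,c+t}*\cG_{v,c'}\le e^{4vt}\,\cG_{v,c}*\cG_{v,c'+t}.
\]
If $U\sim\cG_{v,c}$, then
$\Prob(|U-c|>\frac12+\sqrt{t/v})\le3e^{-t}$.
\end{lemma}

\begin{proof}
The mean $\E U$ is nondecreasing in $c$, with derivative
$2v\operatorname{Var}U$. By symmetry it equals $c$ whenever $2c\in\Z$. Hence
$|\E U-c|\le1/2$. Since $(\log\vartheta_v)'(c)=2v(\E U-c)$, the function
$\log\vartheta_v$ is $v$-Lipschitz. Completing the square gives
\[
 (\cG_{v,c}*\cG_{v,c'})(y)
 =e^{-v(y-c-c')^2/2}\,
 \frac{\vartheta_{2v}((y+c-c')/2)}{\vartheta_v(c)\vartheta_v(c')}.
\]
Passing from $(c+t,c')$ to $(c,c'+t)$ leaves the exponential unchanged and
moves each of the three arguments by $t$. The logarithm therefore changes
by at most $2vt+vt+vt$.

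For the tail, $\vartheta_v(c)\ge e^{-v/4}$, so for $r>0$,
\[
 \Prob(|U-c|>r)\le2e^{v/4}\sum_{i\ge0}e^{-v(r+i)^2}\le3e^{-v(r^2-1/4)}.
\]
Take $r=\frac12+\sqrt{t/v}$.
\end{proof}

\subsection{Encoding a residue}

\begin{lemma}[Modular exchange]
\label{lem:modular}
Let $D\ge16$ be a power of two and let $L\ge\log D$. Put
\[
 \ell=\lceil480\log D\rceil,\qquad h_*=\lceil2\sqrt{1+2L/\ell}\,\rceil .
\]
There are $w\in\{0,\ldots,D-1\}^\ell$ and laws $\Lambda_s$, $s\in\Z$, such
that $\Lambda_s$ is supported on
\[
 \{z\in\{-h_*,\ldots,h_*\}^\ell:\ w\cdot z\equiv s\pmod D\}
\]
and
\[
 \Lambda_s*\Lambda_t\preceq_{1/D,\,e^{-2L}}\Lambda_{s'}*\Lambda_{t'}
 \qquad\text{whenever }s+t\equiv s'+t'\pmod D.
\]
Moreover, $\ell h_*=O(\sqrt{L\log D})$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for distance to the nearest integer, and choose $w$
uniformly at random. For $u\not\equiv0$, the point $uw_a/D$ is uniform on a
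nontrivial subgroup of $\mathbb R/\Z$ whose order is a power of two. Thus
$\|uw_a/D\|\ge1/4$ with probability at least $1/2$. By Hoeffding's
inequality, fewer than $\ell/4$ indices $a$ have this property with
probability at most $e^{-\ell/8}<1/D$. We may therefore fix $w$ so that
every $u\not\equiv0$ has at least $\ell/4$ such indices.

Call a law on $\Z$ \emph{spread} if two adjacent integers each have mass at
least $1/10$. At a frequency $\theta$ with $\|\theta\|\ge1/4$, the Fourier
coefficient of a spread law has modulus at most
$1-(2-\sqrt2)/10\le e^{-1/20}$. Suppose $Y$ has independent coordinates and
at most $\ell/8$ of them fail to be spread. Every nontrivial Fourier
coefficient of $w\cdot Y$ modulo $D$ then has modulus at most
$e^{-\ell/160}\le D^{-3}$. Inversion gives
\begin{equation}
 |D\,\Prob(w\cdot Y\equiv s)-1|\le D^{-2}\qquad\text{for every }s.
 \label{eq:equidistribution}
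\end{equation}

Now let the coordinates of $Y$ be independent, with mass proportional to
$e^{-j^2}$ on $\{-h_*,\ldots,h_*\}$. They are spread, so
\eqref{eq:equidistribution} applies to $q_s=\Prob(w\cdot Y\equiv s)$. Let
$\Lambda_s$ be the law of $Y$ given $w\cdot Y\equiv s$. With $Y'$ an
independent copy,
\begin{equation}
 (\Lambda_s*\Lambda_t)(z)=\mathbf1\{w\cdot z\equiv s+t\}\,
 \frac{\Prob(Y+Y'=z)\,\Prob(w\cdot Y\equiv s\mid Y+Y'=z)}{q_sq_t}.
 \label{eq:modular-convolution}
\end{equation}
Given $Y+Y'=z$, the coordinates of $Y$ remain independent. The law of $Y_a$
is proportional to $e^{-2(j-z_a/2)^2}$ on an interval of $2h_*+1-|z_a|$
integers symmetric about $z_a/2$. Its normalizing sum is below $1.3$. Since
$e^{-2}/1.3>1/10$, this law is spread unless $|z_a|=2h_*$.

Call $z$ \emph{good} if at most $\ell/8$ coordinates satisfy $|z_a|=2h_*$.
For good $z$, \eqref{eq:equidistribution} also applies to the conditional
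probability in~\eqref{eq:modular-convolution}. Replacing $(s,t)$ by
$(s',t')$ therefore changes~\eqref{eq:modular-convolution} by a factor at
most
\[
 \Bigl(\frac{1+D^{-2}}{1-D^{-2}}\Bigr)^3\le e^{1/D}.
\]
Each coordinate of $Y+Y'$ has absolute value $2h_*$ with probability at most
$2e^{-2h_*^2}$. Also $1/(q_sq_t)\le4D^2\le e^{\ell/160}$. Hence the vectors
that are not good have $\Lambda_s*\Lambda_t$-mass at most
\[
 e^{\ell/160}\,2^\ell\,(2e^{-2h_*^2})^{\ell/8}
 \le e^{\ell-\ell h_*^2/4}\le e^{-2L}.
\]
Finally, $\ell h_*\le3\ell+3\sqrt{L\ell}$ and $L\ge\log D$.
\end{proof}

\section{A two-user encoder for integers}
\label{sec:encoder}

The encoder below produces signed count vectors. A fixed offset will later
make them nonnegative. We write $|y|$ for the length of a string $y$.

\begin{proposition}[Integer exchange]
\label{prop:encoder}
There is an absolute constant $C_0$ with the following property. Let
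$D\ge16$ be a power of two and let $L\ge\max(5,\log D)$ be an integer. There
are a finite prefix-free set $\cY$ of binary strings, integer weights
$0\le\phi_y\le8L^2D$, positive integer radii $h_y$, and laws $\mu_s$ for
integers $|s|\le LD$, such that:
\begin{enumerate}
\item $\mu_s$ is supported on $\{z\in\cB:\phi\cdot z=s\}$, where
$\cB=\{z\in\Z^\cY:|z_y|\le h_y\text{ for all }y\}$;
\item $\mu_{s+1}*\mu_t\preceq_{5/D,\,e^{-L}}\mu_s*\mu_{t+1}$ for
$-LD\le s,t<LD$;
\item $|\cY|\le C_0(\log D+\log\log L)$, and
\[
 H:=\sum_yh_y\le C_0\sqrt{L\log D},\qquad
 \sum_y|y|h_y\le C_0\sqrt{L\log D}\,\log\log D .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Scales.} Put $a_0=0$, $a_{j+1}=a_j+1+\lfloor a_j/4\rfloor$, and
$B_j=8^{a_j}$. Let $J$ be the first index with $B_J\ge L$. Since $a_j\ge j$
and $a_{j+1}\ge5a_j/4$, we have $1\le J\le L$ and $J=O(1+\log\log L)$. For
$j<J$, the integer $B_{j+1}/B_j$ is at most $8L^{1/4}$. In particular,
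$B_J\le8L^2$.

\emph{Encoding.} Take $\ell,h_*,w,\Lambda_s$ from Lemma~\ref{lem:modular}.
To encode $s$, draw independently
\[
 Y\sim\Lambda_s,\qquad
 U_j\sim\cG_{4^{a_j},\,s/(DB_j)}\quad(1\le j\le J),
\]
and define the integer $U_0=(s-w\cdot Y)/D$. The alphabet has $\ell$ residue
symbols and $J+1$ digit symbols. Residue symbol $a$ has weight $w_a$ and
count $Y_a$. Digit symbol $j$ has weight $DB_j$ and count
\[
 z_j=U_j-\frac{B_{j+1}}{B_j}U_{j+1}\quad(0\le j<J),\qquad z_J=U_J.
\]
The weighted sum telescopes to $w\cdot Y+DU_0=s$. Call the law of this count
vector $\widetilde\mu_s$.

Put $r_0=\ell h_*$ and $r_j=\frac12+2^{-a_j}\sqrt{2L}$ for $j\ge1$. We always
have $|U_0-s/D|\le r_0$. Let $\mu_s$ be the law of the count vector
conditioned on
\[
 |U_j-s/(DB_j)|\le r_j\qquad(1\le j\le J).
\]
By Lemma~\ref{lem:gauss}, $\mu_s$ is within $3Je^{-2L}$ of $\widetilde\mu_s$
in total variation. The centers $s/(DB_j)$ cancel in $z_j$ for $j<J$, and
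$|s|/(DB_J)\le1$. Property 1 therefore holds with radius $h_*$ for the
residue symbols and
\[
 h_j=\Bigl\lceil r_j+\frac{B_{j+1}}{B_j}r_{j+1}\Bigr\rceil\quad(j<J),
 \qquad h_J=\lceil r_J+1\rceil
\]
for the digit symbols.

\emph{Exchange.} The sum of independent untruncated encodings of two
integers is a fixed linear function of their total, of $Y+Y'$, and of the
sums $U_j+U_j'$ for $j\ge1$. The pairs $(s+1,t)$ and $(s,t+1)$ have the same
total. Lemma~\ref{lem:modular} compares the two laws of $Y+Y'$.
Lemma~\ref{lem:gauss} compares the two laws of each $U_j+U_j'$, with total
exponent
\[
 \sum_{j=1}^J\frac{4\cdot4^{a_j}}{DB_j}=\frac4D\sum_{j=1}^J2^{-a_j}\le\frac4D.
\]
By~\eqref{eq:product},
$\widetilde\mu_{s+1}*\widetilde\mu_t\preceq_{5/D,\,e^{-2L}}
\widetilde\mu_s*\widetilde\mu_{t+1}$.
Truncation moves each side by at most $6Je^{-2L}$ in total variation. Since
$e^{5/D}\le2$, the additive error becomes at most
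$(1+18J)e^{-2L}\le e^{-L}$. This proves property 2.

\emph{Size.} For $j<J$, put $g=1+\lfloor a_j/4\rfloor$. Then
\[
 \frac{B_{j+1}}{B_j}r_{j+1}=\frac{8^g}2+4^g2^{-a_j}\sqrt{2L}
 \le4L^{1/4}+4\cdot2^{-j/2}\sqrt{2L}.
\]
Thus $h_j=O(L^{1/4}+2^{-j/2}\sqrt L)$ for every $j$, apart from an additional
$\ell h_*$ in $h_0$. Write a residue symbol as $0$ followed by its
$\lceil\log_2\ell\rceil$-bit index. Write digit symbol $j$ as $1^{j+1}0$. The
digit symbols contribute
\[
 \sum_{j=0}^J(j+2)h_j=O(\ell h_*+J^2L^{1/4}+\sqrt L)=O(\sqrt{L\log D})
\]
bits. The residue symbols contribute $\ell h_*$ to $H$, and each has length
$O(\log\log D)$. Property 3 follows.
\end{proof}

\section{From two-user exchange to pure privacy}
\label{sec:channel}

We allow integer inputs, which will also give real summation. The parameter
$n_0$ is the number of users whose noise is needed for privacy.

\begin{theorem}[A private channel with bounded communication]
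\label{thm:channel}
There is an absolute constant $C_1$ with the following property. Let
$\eps>0$, $0<\rho\le1$, and $n\ge n_0\ge1$. Let $D$ be the least power of
two with $D\ge200/(\rho\min(1,\eps))$, and put
$L=\lceil C_1(\log D+\eps+\log n_0)\rceil$. There is a channel on inputs
$\{0,\ldots,D\}$, over the alphabet of Proposition~\ref{prop:encoder}, such
that:
\begin{enumerate}
\item changing one input by one changes every histogram probability by a
factor at most $e^\eps$;
\item an affine function of the histogram is unbiased for $\sum_ix_i$ and
has variance at most $(1+\rho)V(\eps)\,n/n_0$;
\item every user sends at most $10H$ messages, of total length at most
$10\sum_y|y|h_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Parameters.} Put
\[
 S=LD,\qquad \eta=5/D,\qquad \alpha=e^{-(\eps-\eta)},\qquad p=e^{-L/3}.
\]
Then $\eta\le\rho\min(1,\eps)/40$ and $\alpha^S\le e^{-L}$. Both $1/\rho$
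and $1/\eps$ are at most $D$, and $H\le C_0\sqrt{L\log D}$. A sufficiently
large absolute $C_1$ therefore ensures that
Proposition~\ref{prop:encoder} applies and that
\begin{equation}
 6H\le L/3,\qquad p\le\min(\eps/2,\rho/100),\qquad
 4n_0pL^6D^2\le\rho e^{-\eps}/2 .
 \label{eq:parameters}
\end{equation}

\emph{The channel.} Let $\nu$ be the truncated negative binomial law
\[
 \nu(j)\propto\alpha^j\prod_{i=0}^{j-1}\frac{i+1/n_0}{i+1},
 \qquad 0\le j\le S.
\]
It satisfies
\begin{equation}
 (j+1/n_0)\nu(j)=\alpha^{-1}(j+1)\nu(j+1)\quad(j<S),\qquad
 n_0\nu(S)\le\alpha^S\le e^{-L}.
 \label{eq:size-bias}
\end{equation}
Write $2\cB$ and $3\cB$ for the integer boxes with radii $2h_y$ and $3h_y$.
Let $\mathsf u$ be uniform on $3\cB$, and define
\[
 \Sigma_x=(1-p)\mu_x+p\,\mathsf u,\qquad
 \cN_\pm=\sum_{j=0}^S\nu(j)\mu_{\pm j}.
\]
A user with input $x$ sends the count vector $5h+Z^0+Z^++Z^-$, where
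$Z^0\sim\Sigma_x$ and $Z^\pm\sim\cN_\pm$ are independent. Coordinate $y$ lies
between $0$ and $10h_y$, which proves property 3.

\emph{Privacy.} Suppose one input changes from $x$ to $x'=x+\varsigma$, with
$\varsigma\in\{+1,-1\}$. Put $\cN=\cN_\varsigma$. It suffices to prove
\begin{equation}
 \Sigma_{x'}*\cN^{*n_0}\le e^\eps\,\Sigma_x*\cN^{*n_0},
 \label{eq:goal}
\end{equation}
because the rest of the histogram is a common independent summand.

For every probability law $\mu$ on $\cB$, the convolution $\mathsf u*\mu$
equals $1/|3\cB|$ throughout $2\cB$. Put $\beta=e^{-L}|3\cB|$. Apply
property 2 of Proposition~\ref{prop:encoder} to singletons, with
$(s,t)=(x,j)$ if $\varsigma=1$ and $(s,t)=(-j-1,x')$ if $\varsigma=-1$. Since
$\mu_{x'}*\mu_{\varsigma j}$ is supported on $2\cB$, this gives
\begin{equation}
 \mu_{x'}*\mu_{\varsigma j}
 \le e^\eta\mu_x*\mu_{\varsigma(j+1)}+\beta\,\mathsf u*\mu_{\varsigma j},
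 \qquad 0\le j<S.
 \label{eq:step}
\end{equation}
At the cap, $\mu_{x'}*\mu_{\varsigma S}\le\mathbf1_{2\cB}$. Hence
\eqref{eq:size-bias} gives
\begin{equation}
 n_0\nu(S)\,\mu_{x'}*\mu_{\varsigma S}\le\beta\,\mathsf u*\cN.
 \label{eq:cap}
\end{equation}

For $\xi\in\{0,\ldots,S\}^{n_0}$, write $|\xi|=\sum_i\xi_i$,
$\nu(\xi)=\prod_i\nu(\xi_i)$, and
$M_\xi=\mu_{\varsigma\xi_1}*\cdots*\mu_{\varsigma\xi_{n_0}}$. The weights
$(\xi_i+1/n_0)/(|\xi|+1)$ sum to one over $i$. Therefore
\[
 \mu_{x'}*\cN^{*n_0}
 =\sum_\xi\sum_{i=1}^{n_0}\frac{\xi_i+1/n_0}{|\xi|+1}\,
   \nu(\xi)\,\mu_{x'}*M_\xi .
\]
In the terms with $\xi_i=S$, bound the weight by one. By~\eqref{eq:cap},
these terms sum to at most $\beta\,\mathsf u*\cN^{*n_0}$.

In the other terms, apply~\eqref{eq:step} to the $i$th factor of $M_\xi$.
The error terms sum to at most $\beta\,\mathsf u*\cN^{*n_0}$. In the main
terms, use~\eqref{eq:size-bias} and substitute $\xi'=\xi+e_i$. They sum to
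\[
 e^\eta\alpha^{-1}\sum_{\xi'\ne0}\sum_i\frac{\xi_i'}{|\xi'|}\,
 \nu(\xi')\,\mu_x*M_{\xi'}\le e^\eps\mu_x*\cN^{*n_0}.
\]
Consequently
\[
 \Sigma_{x'}*\cN^{*n_0}
 \le\bigl(e^\eps(1-p)\mu_x+(p+2\beta)\,\mathsf u\bigr)*\cN^{*n_0}.
\]
Finally, $|3\cB|=\prod_y(6h_y+1)\le e^{6H}\le e^{L/3}$. Thus
$2\beta\le2p^2\le\eps p$ and $p+2\beta\le e^\eps p$. This
proves~\eqref{eq:goal}.

\emph{Risk.} Use the estimator
\[
 \widehat k=\frac{\phi\cdot N-5n\,\phi\cdot h}{1-p}.
\]
The law $\mathsf u$ is symmetric, and $\phi\cdot(Z^++Z^-)$ is a difference of
two independent $\nu$-variables. Hence $\widehat k$ is unbiased.

We have $\phi\cdot Z^0=x$ with probability at least $1-p$, and always
\[
 |\phi\cdot Z^0-x|\le3H\cdot8L^2D+D\le2L^3D.
\]
By~\eqref{eq:parameters} and $V(\eps)\ge2e^{-\eps}$, the variance of
$\phi\cdot Z^0$ is at most $\rho V(\eps)/(4n_0)$.

The untruncated negative binomial law has variance $V(\eps-\eta)/(2n_0)$.
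The sum of $n_0$ independent copies is geometric, so one copy exceeds $S$
with probability at most $\alpha^S\le p$. Truncation therefore multiplies
the variance by at most $1/(1-p)$. On $[\eps/2,\eps]$,
\[
 -(\log V)'(t)=\coth(t/2)\le5/\min(1,\eps),
\]
so $V(\eps-\eta)\le e^{\rho/8}V(\eps)$. Altogether,
\[
 \operatorname{Var}\widehat k
 \le\frac n{n_0}\,\frac{\rho/4+e^{\rho/8}}{(1-p)^3}\,V(\eps)
 \le(1+\rho)V(\eps)\frac n{n_0}.\qedhere
\]
\end{proof}

\begin{corollary}[Upper bounds for counting]
\label{cor:upper}
The upper bounds in Theorems~\ref{thm:main}, \ref{thm:messages},
and~\ref{thm:fixed} hold. If $b/\sqrt{\log n}\to\infty$ at fixed $\eps$, then
$\limsup_n\Rw(\eps,b)\le V(\eps)$.
\end{corollary}

\begin{proof}
Take $\rho=1$ and $n_0=n$. For $1/n\le\eps\le1$, we have
$\log D=O(\log(2/\eps))$ and $L=O(\log n)$. This gives part 1 of
Theorem~\ref{thm:messages}. At fixed $\eps$, the same choice has
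$O(\sqrt{\log n})$ messages and $O(\log\log\log n)$ symbols. This gives the
upper bound in Theorem~\ref{thm:fixed}.

At fixed $\eps$ and $\rho$, the total length is at most
$C'\sqrt{1+\log n_0}$, with $C'=C'(\eps,\rho)$. Taking $n_0=n$ and then
letting $\rho\downarrow0$ proves the limit statement. Next take $\rho=1$. If
$b\ge2C'$, choose $n_0=\min\{n,\lceil e^{(b/2C')^2}\rceil\}$. The total length
is at most $b$, and the risk is at most $2V(\eps)(1+ne^{-(b/2C')^2})$. If
$1\le b<2C'$, binary randomized response with local parameter $\eps$ has
risk $O_\eps(n)$, which suffices.
\end{proof}

\begin{corollary}[Real summation]
\label{cor:real}
For $n\ge2$ and $0<\eps\le1$, there is a pure $\eps$-differentially private
shuffle protocol that sums inputs in $[0,1]$ with mean squared error at most
$(2+3/n)/\eps^2$. Every user sends $O(\log(n/\eps))$ messages from an
alphabet of size $O(\log(n/\eps))$.
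\end{corollary}

\begin{proof}
Multiply each input by $n$ and round it without bias to an adjacent integer.
Apply Theorem~\ref{thm:channel} with privacy parameter $\eps/n$, with
$\rho=1/n$, and with $n_0=n$. Then $D\ge n$, and both $\log D$ and $L$ are
$O(\log(n/\eps))$. Any two rounded values are at most $n$ unit steps apart,
and averaging over the rounding preserves the resulting factor $e^\eps$.
After division by $n$, the estimator is unbiased with variance at most
$1/(4n)+(1+1/n)V(\eps/n)/n^2\le(2+3/n)/\eps^2$.
\end{proof}

\section{A universal lower bound}
\label{sec:lower}

Let $X_1,\ldots,X_n$ be independent uniform bits, let $Z_i\sim W_{X_i}$, and
put $K=\sum_iX_i$. Write $(X,Z)$ for one user's pair. For a subalphabet
$\cS\subseteq\cY$, let $E$ be the event that every message in $Z$ lies in
$\cS$.

Call $W$ \emph{$\gamma$-decodable on $\cS$} if there are a finite abelian
group $G$, a map $g:\cS\to G$, an integer $\sigma\ge1$, and an estimator
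$\widehat k$ with the following properties. The estimator depends on $N$
only through $\sum_{y\in\cS}N(y)g(y)$ and $(N(y))_{y\notin\cS}$, and
\[
 \Prob(|\widehat k-K|\le\sigma)\ge\tfrac34,\qquad
 16\sigma^2\log(16|G|)\le\gamma^2n .
\]

\subsection{Accuracy yields a character}

\begin{lemma}[Finite subalphabets]
\label{lem:decodable}
If $\bar m(W)\le m$ and $|\cS|\le d$, where $d\ge1$, then $W$ is
$\gamma$-decodable on $\cS$ with
\[
 \gamma^2=2^{11}(R_n(W)+1)\,d\,\log(n(m+2))/n .
\]
\end{lemma}

\begin{proof}
Choose an estimator with maximum risk at most $R_n(W)+1$, and put
$\sigma=\lceil\sqrt{8(R_n(W)+1)}\,\rceil$. Its error exceeds $\sigma$ with
probability at most $1/8$. Put $q=\lfloor8nm\rfloor+2$. By Markov's
inequality, all counts are below $q$ with probability at least $7/8$. Apply
the estimator after reducing the counts in $\cS$ modulo $q$, and take
$G=(\Z/q\Z)^\cS$. Finally, $\sigma^2\le16(R_n(W)+1)$ and
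$\log(16|G|)\le8d\log(n(m+2))$.
\end{proof}

\begin{lemma}[A character that reads the input]
\label{lem:character}
Suppose $W$ is $\gamma$-decodable on $\cS$ and $\Prob(E)>0$. For every
$|t|\le\pi$, there are $u\in[0,1)^\cS$ and $|\omega|=1$ such that
\[
 \E\bigl[\,|e^{itX}e^{-2\pi i\,u\cdot Z}-\omega|^2;\,E\,\bigr]\le\gamma^2 .
\]
\end{lemma}

\begin{proof}
Put $s=t/(4\sigma)$. Accuracy gives
\[
 \operatorname{Re}\E e^{is(K-\widehat k)}
 \ge\tfrac34\cos\tfrac\pi4-\tfrac14>\tfrac14 .
\]
On $E$, write $g(Z)=\sum_yZ(y)g(y)$. Let
$a=\max_\chi|\E[e^{isX}\chi(g(Z))\mid E]|$, where $\chi$ ranges over the
characters of $G$.

Let $I$ be the set of users who send a message outside $\cS$. Condition on
$I$ and on the pairs $(X_i,Z_i)$ for $i\in I$. The other pairs are
independent, with the law of $(X,Z)$ given $E$. The variable
$e^{-is\widehat k}$ is now a unimodular function of
$\sum_{i\notin I}g(Z_i)\in G$. By Parseval and Cauchy--Schwarz, the absolute
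values of its Fourier coefficients sum to at most $\sqrt{|G|}$. Expanding it
in characters and using independence gives
\[
 \tfrac14\le\sqrt{|G|}\;\E a^{n-|I|}
 =\sqrt{|G|}\,\bigl(1-\Prob(E)(1-a)\bigr)^n .
\]
Hence $2\Prob(E)(1-a)\le\log(16|G|)/n$. For a maximizing $\chi$ and a
suitable phase $\omega_0$, this says
\[
 \E\bigl[\,|e^{isX}\chi(g(Z))-\omega_0|^2;\,E\,\bigr]\le\log(16|G|)/n .
\]
Raising both unimodular terms to the power $4\sigma$ multiplies their
distance by at most $4\sigma$. Define $u$ by
$e^{-2\pi iu_y}=\chi(g(y))^{4\sigma}$, and take $\omega=\omega_0^{4\sigma}$.
\end{proof}

\subsection{Privacy yields curvature}

Put $\lambda=\log\coth(\eps/2)$. It is positive, decreasing in $\eps$, and
at least $\log(2/\eps)$.

\begin{theorem}[Decoding and the expected number of messages]
\label{thm:curvature}
Suppose $W$ is $\eps$-private and $\gamma$-decodable on $\cS$, with
$\Prob(E)\ge1/2$ and $\bar m(W)\le m$. Then
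\[
 \gamma\ge\frac{1-e^{-\lambda/8}}2\,
 \exp\Bigl(-4\pi m-\frac{64\pi^2m^2}\lambda\Bigr).
\]
\end{theorem}

\begin{proof}
Take $u$ from Lemma~\ref{lem:character} at $t=\pi$. On $E$, put
$T=u\cdot Z$. Then $T\ge0$ and $\E[T\mid E]\le2m$. For $\theta\ge0$ and
$\operatorname{Re}\zeta\ge0$, define
\[
 A(\theta)=\E[e^{-\theta T};E],\qquad
 F(\zeta)=\E[(-1)^Xe^{-\zeta T};E].
\]
The function $A$ is positive, nonincreasing, and log-convex. The function
$F$ is continuous on the closed half-plane and holomorphic inside it. For
$\theta\ge0$ and real $y$,
\begin{equation}
 |F(\theta+iy)|\le A(\theta),\qquad
 |F(\theta)|\le e^{-\lambda}A(\theta),\qquad
 |F(\theta+2\pi i)|\ge A(\theta)-\gamma .
 \label{eq:three-bounds}
\end{equation}
The first bound is the triangle inequality. The second is
Lemma~\ref{lem:mgf}, with $\xi_y=e^{-\theta u_y}$ on $\cS$ and $\xi_y=0$
elsewhere, since $\tanh(\eps/2)=e^{-\lambda}$. For the third,
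Lemma~\ref{lem:character} and Cauchy--Schwarz give
$|F(\theta+2\pi i)-\omega A(\theta)|\le\gamma$.

Write $A_j=A(2\pi j)$ and fix $j\ge1$. Consider the square with base
$[2\pi(j-1),2\pi(j+1)]$ and center $\zeta_0=2\pi j+2\pi i$. Let $P$ be the
affine function with real coefficients that agrees with $\log A$ at the two
ends of the base. By log-convexity and~\eqref{eq:three-bounds},
$\widetilde F=Fe^{-P}$ has modulus at most one on the square and at most
$e^{-\lambda}$ on the base. The product
\[
 \prod_{r=0}^3\widetilde F\bigl(\zeta_0+i^r(\zeta-\zeta_0)\bigr)
\]
therefore has modulus at most $e^{-\lambda}$ on all four sides. The maximum
principle gives $|\widetilde F(\zeta_0)|\le e^{-\lambda/4}$. With the third
bound in~\eqref{eq:three-bounds}, this yields
\begin{equation}
 A_j-\gamma\le e^{-\lambda/4}\sqrt{A_{j-1}A_{j+1}} .
 \label{eq:curvature}
\end{equation}

Put $\Delta_j=\log(A_{j-1}/A_j)\ge0$. Jensen's inequality gives
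$A_j\ge A_0e^{-4\pi mj}$. In particular, $\Delta_1\le4\pi m$. If
$\gamma\le(1-e^{-\lambda/8})A_j$, then~\eqref{eq:curvature} gives
$\Delta_j-\Delta_{j+1}\ge\lambda/4$. This cannot hold for every
$j\le j_0:=\lfloor16\pi m/\lambda\rfloor+1$, since summing would give
$\Delta_1>4\pi m$. Hence, for some $j\le j_0$,
\[
 \gamma>(1-e^{-\lambda/8})A_j\ge\tfrac12(1-e^{-\lambda/8})e^{-4\pi mj_0}.
\]
Substituting $j_0\le1+16\pi m/\lambda$ completes the proof.
\end{proof}

\begin{corollary}[Expected bits, for every alphabet]
\label{cor:bits}
The lower bound in Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Suppose $\bar b(W)\le b$, and let $\cS$ contain the symbols of length at
most $2b$. Then $|\cS|\le2^{2b+1}$ and $\bar m(W)\le b$. Markov's inequality
gives $\Prob(E)\ge1/2$. Lemma~\ref{lem:decodable} and
Theorem~\ref{thm:curvature} yield
\[
 (R_n(W)+1)\,2^{2b+1}\log(n(b+2))\ge c_\eps\,ne^{-C_\eps b^2}.
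\]
The factor $2^{2b+1}\log(n(b+2))$ is at most $e^{O(b)}\log n$.
Proposition~\ref{prop:central} gives $R_n(W)\ge e^{-\eps}/4$, so
$R_n(W)+1=O_\eps(R_n(W))$. The two lower bounds combine to the stated one.
\end{proof}

\begin{corollary}[Expected messages]
\label{cor:messages}
Fix $\kappa,\eps_0>0$, let $n$ be sufficiently large, and let $W$ be
$\eps$-private with $\eps\le\eps_0$. Assume one of the following:
\begin{enumerate}
\item $(R_n(W)+1)|\cY|\le n^{1-\kappa}$;
\item some estimator with maximum risk $R$ depends only on
$\sum_yN(y)g(y)$, where $g$ maps $\cY$ to a finite abelian group $G$ and
$(R+1)\log(16|G|)\le n^{1-\kappa}$.
\end{enumerate}
Then $\bar m(W)\ge c_\kappa\min\{\log n,\sqrt{\lambda\log n}\}$. In
particular, part 2 of Theorem~\ref{thm:messages} holds.
\end{corollary}

\begin{proof}
We may assume $m=\bar m(W)\le\log n$. The channel is
$n^{-\kappa/3}$-decodable on $\cY$ for large $n$. In the first case this
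follows from Lemma~\ref{lem:decodable}. In the second it follows from the
definition, with $\sigma=\lceil2\sqrt{R+1}\,\rceil$. Since $\lambda$ is
bounded away from zero, Theorem~\ref{thm:curvature} gives
\[
 4\pi m+64\pi^2m^2/\lambda\ge\tfrac\kappa4\log n .
\]
One of the two terms is at least half the right side. For
$1/n\le\eps\le1$, use $\lambda\ge\log(2/\eps)$ and $\log(2/\eps)\le2\log n$.
\end{proof}

The second case places no restriction on the alphabet. It covers, for
example, split-and-mix protocols over any group of size polynomial in $n$.

\section{Small alphabets require more messages}
\label{sec:small}

The preceding argument used only the parity of the count. Recovering the
count itself is more demanding when the alphabet is very small.

\begin{theorem}[A strict loss for small alphabets]
\label{thm:small}
Fix $\eps>0$ and $0<\kappa<1$, and let $n$ be sufficiently large. If $W$ is
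$\eps$-private, $R_n(W)\le n^{1-\kappa}$, and
$d=|\cY|\le\sqrt{\log\log\log n}$, then
\[
 m(W)\ge(\log n)^{1/2+\delta_d},\qquad \delta_d=\tfrac1{20}(2d+1)^{-d}.
\]
\end{theorem}

\begin{proof}
Put $L=\log n$ and $m=m(W)$. The risk bound forces $m\ge1$, and we may assume
$m\le L^{3/4}$. A user has at most $M=(m+1)^d=n^{o(1)}$ possible count
vectors. Call $z$ \emph{$x$-heavy} if $W_x(z)\ge n^{-\kappa/4}$. Let
$\cV\subseteq\mathbb R^d$ be the span of all differences of two vectors that
are heavy for the same input.

\emph{Heavy vectors lie on distinct parallel flats.} We claim that
\begin{equation}
 z^1-z^0\notin\cV\qquad
 \text{whenever $z^0$ is $0$-heavy and $z^1$ is $1$-heavy.}
 \label{eq:separation}
\end{equation}
Otherwise, Cramer's rule gives an integer relation
$q(z^1-z^0)=\sum_ic_iv_i$. Here the $v_i$ are at most $d$ same-input
differences, $q\ge1$, and $q,|c_i|\le d!\,m^d$.

By Lemma~\ref{lem:decodable}, $W$ is $n^{-\kappa/4}$-decodable on $\cY$. Apply
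Lemma~\ref{lem:character} with $t=\pi/q$, and write
$\chi(z)=e^{-2\pi i\,u\cdot z}$. Every $x$-heavy $z$ satisfies
$|e^{itx}\chi(z)-\omega|\le\sqrt2\,n^{-\kappa/8}$. Thus each $\chi(v_i)$, and
also $e^{it}\chi(z^1-z^0)$, is within $3n^{-\kappa/8}$ of one. It follows that
\[
 -1=\bigl(e^{it}\chi(z^1-z^0)\bigr)^q\prod_i\chi(v_i)^{-c_i}
\]
is within $3(d+1)!\,m^dn^{-\kappa/8}=o(1)$ of one. This contradiction
proves~\eqref{eq:separation}.

\emph{Two nearby convex functions.} For $\theta\in\mathbb R^d$, define
\[
 \psi_x(\theta)=\max_z\{\log W_x(z)+\theta\cdot z\}.
\]
Put $\Theta=\kappa L/(8m)$ and $\Gamma=\eps+\log M$. On the cube
$[-\Theta,0]^d$, the logarithm of the generating function of $W_x$ lies
between $\psi_x$ and $\psi_x+\log M$. Lemma~\ref{lem:mgf} therefore gives
\begin{equation}
 |\psi_1-\psi_0|\le\Gamma\qquad\text{on }[-\Theta,0]^d .
 \label{eq:nearby}
\end{equation}
On this cube, $\psi_x\ge-\log M-\Theta m\ge-\kappa L/4$. Since
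$\theta\cdot z\le0$ there, every maximizer is $x$-heavy.

Define
\[
 Q=\frac{4d(d+1)m}\Theta,\qquad
 \Phi=6\Gamma\,d\,d!\max(1,2Q),\qquad
 \ell_j=\Phi^{(2d+1)^j}\quad(0\le j\le d).
\]
We will show that $\ell_d>\Theta/4$. Suppose instead that
$\ell_d\le\Theta/4$.

\emph{A center with small curvature at every scale.} The function
$\psi=\psi_0+\psi_1$ is convex, with coordinate slopes in $[0,2m]$. Its
nonnegative second difference
\[
 \psi(\theta+\ell e_a)+\psi(\theta-\ell e_a)-2\psi(\theta)
\]
has integral at most $2m\ell^2$ along any line in direction $e_a$. Its mean
over $[-3\Theta/4,-\Theta/4]^d$ is therefore at most $4m\ell^2/\Theta$.
Divide by $\ell^2$ and sum over the $d$ directions and the $d+1$ scales. We
obtain a point $\theta^*$ in this smaller cube at which every second
difference of $\psi_0$ or $\psi_1$ with step $\ell_j$ is at most $Q\ell_j^2$.

Let $z^x$ be a maximizer for $\psi_x$ at $\theta^*$, and put
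\[
 g_x(y)=\psi_x(\theta^*+y)-\psi_x(\theta^*)-y\cdot z^x .
\]
This function is convex and nonnegative, and
$g_x(\pm\ell_je_a)\le Q\ell_j^2$. Hence $g_x\le Q\ell_j^2$ whenever
$\|y\|_1\le\ell_j$. Suppose $z$ is a maximizer for $\psi_x$ at $\theta^*+y$,
where $\|y\|_1\le\ell_j/2$. Then $z-z^x$ is a subgradient of $g_x$ at $y$.
Moving by $\pm\ell_j/2$ along each coordinate gives
\begin{equation}
 \|z-z^x\|_\infty\le2Q\ell_j\le\ell_j^2 .
 \label{eq:short}
\end{equation}

\emph{A scale at which no new direction appears.} Let $\cV_j$ be the span of
the vectors $z-z^x$ in~\eqref{eq:short}, over both inputs and all
$\|y\|_1\le\ell_j/2$. Then $\cV_0\subseteq\cdots\subseteq\cV_d\subseteq\cV$.
By~\eqref{eq:separation}, $\cV$ has dimension at most $d-1$. Thus
$\cV_j=\cV_{j+1}$ for some $j<d$.

By~\eqref{eq:short} and Cramer's rule, $\cV_j^\perp$ is spanned by integer
vectors with entries bounded by $d!\,\ell_j^{2d}$. By~\eqref{eq:separation},
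one of them, after a change of sign if necessary, satisfies
$v\cdot(z^1-z^0)\ge1$. Put $y=3\Gamma v$. Then
\[
 \|y\|_1\le3\Gamma\,d\,d!\,\ell_j^{2d}\le\ell_{j+1}/2 .
\]
Every maximizer $z$ for $\psi_x$ at $\theta^*+y$ therefore has
$z-z^x\in\cV_{j+1}=\cV_j$, and so $y\cdot z=y\cdot z^x$. It follows that
\[
 \psi_x(\theta^*+y)=\psi_x(\theta^*)+y\cdot z^x\qquad(x=0,1).
\]
Thus $\psi_1-\psi_0$ increases by at least $3\Gamma$ between two points of
the cube. This contradicts~\eqref{eq:nearby}, and so $\ell_d>\Theta/4$.

\emph{Conclusion.} Since $m\le L^{3/4}$, we have $\Theta/4\ge L^{1/5}$ for
large $n$. Hence $\Phi>L^{4\delta_d}$. On the other hand,
\[
 \Phi\le C_{\eps,\kappa}\,d^4\,d!\,(\log L)\max(1,m^2/L).
\]
Uniformly for $d\le\sqrt{\log\log L}$, both $d^4d!$ and $1/\delta_d$ are
$(\log L)^{o(1)}$. Thus $L^{2\delta_d}=\exp((\log L)^{1-o(1)})$, which
eventually exceeds $C_{\eps,\kappa}d^4d!\log L$. We conclude that
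$m^2/L\ge L^{2\delta_d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Corollary~\ref{cor:upper} gives the upper bound. For the lower bound, put
$d=|\cY|$ and note that $m(W)\ge1$. If $d>n^{\kappa/2}$, one message already
costs $\Omega_\kappa(\log n)$ bits. If
$\sqrt{\log\log\log n}<d\le n^{\kappa/2}$, Corollary~\ref{cor:messages} gives
$m(W)=\Omega_{\eps,\kappa}(\sqrt{\log n})$, while
$\log d\ge\frac12\log\log\log\log n$. For smaller $d$,
Theorem~\ref{thm:small} gives $m(W)\ge\sqrt{\log n}\,\log\log n$ for large
$n$.
\end{proof}

\section{Discussion}

At fixed $\eps$, pure shuffle privacy passes from nearly local accuracy to
exact central accuracy at order $\sqrt{\log n}$ bits per user. The order is
the same for expected and worst-case communication. The alphabet must grow
to reach it: by Theorem~\ref{thm:small}, no fixed alphabet attains
$O(\sqrt{\log n})$ messages, whereas $O(\log\log\log n)$ symbols suffice. The
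constants in the construction are large, and we make no claim of an
advantage at practical population sizes.

Several questions remain open. The lower bounds on bits hold for every
alphabet, but the lower bound on the number of messages does not. It leaves
out estimators that are not functions of a short sum when the alphabet is
too large for Lemma~\ref{lem:decodable}, that is, at or above roughly
$n/(R_n+1)$ symbols. We also do not determine the constant in the exponent
of Theorem~\ref{thm:main}, or whether its factor $\log n$ can be removed.
Finally, we do not know whether $O(\log n)$ messages are optimal for real
summation.

\section*{Use of AI tools}
The results and the text were produced by an AI system, Claude (Anthropic).
No proof relies on machine computation.

\appendix
\section{The central benchmark}
\label{app:central}

The optimality of discrete Laplace noise is due to Ghosh, Roughgarden, and
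Sundararajan~\cite{GRS12}. We include a proof of the form used here, which
allows real-valued estimators.

\begin{proposition}[Central lower bound]
\label{prop:central}
Every $\eps$-private channel satisfies $R_n(W)\ge e^{-\eps}/4$ and
$R_n(W)\ge V(\eps)-O_\eps(1/n)$.
\end{proposition}

\begin{proof}
Put $\alpha=e^{-\eps}$. The average of the risks at $k=0$ and $k=1$ is at
least
$\frac\alpha2\E_{T_{n,0}}[\widehat k^2+(\widehat k-1)^2]\ge\alpha/4$.

For the second bound, give $k\in\Z$ prior mass proportional to
$\alpha^{\operatorname{dist}(k,[0,n])}$. Generate $N$ from the nearest count
in $\{0,\ldots,n\}$. Every posterior $q$ then satisfies
$q(j\pm1)\ge\alpha q(j)$. Fix an estimate $c$, and translate by an integer
so that $|c|\le1/2$. The ratio $q(j)/\alpha^{|j|}$ is nondecreasing as $j$
moves away from zero in either direction. Hence $q$ is a mixture of the
centered discrete Laplace law and one-sided geometric laws on $\{j\ge i\}$
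or $\{j\le-i\}$, with $i\ge1$.

The first law has second moment $V(\eps)+c^2$ about $c$. Each of the others
has second moment at least
\[
 \frac\alpha{(1-\alpha)^2}+\Bigl(\frac12+\frac\alpha{1-\alpha}\Bigr)^2
 \ge V(\eps).
\]
The Bayes risk is therefore at least $V(\eps)$. An estimator with maximum
risk $R$ on $\{0,\ldots,n\}$ has risk at most
$2R+2\operatorname{dist}(k,[0,n])^2$ at every other $k$. Its Bayes risk is
thus at most $R+O_\eps((R+1)/n)$, which proves the claim.
\end{proof}

\end{document}
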